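\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[lite]{amsrefs}

\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\braket}[2]{\langle}{\rangle}{#1\,\delimsize\vert\,\mathopen{}#2}

\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\J}{\mathcal J}
\newcommand*{\Hm}{\mathcal H}
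\newcommand*{\Lt}{\mathcal L}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Contc}{\mathrm{C_c}}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Star}{$^*$\nobreakdash-\hspace{0pt}}
\newcommand*{\diff}{\,\mathrm d}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The universal property for Fell bundle C*-algebras]{A short proof of the universal property for Fell bundle C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Buss, Holkar and Meyer have described the Hilbert module
  representations of the full section $\Cst$-algebra of a Fell bundle
  over a locally compact Hausdorff groupoid through unitaries that
  satisfy a cocycle identity.  We give a simpler proof of this
  universal property in the same generality.  It rests on one
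  criterion: the cocycle identity holds if and only if the matrix
  coefficients of the unitary form a \Star{}homomorphism.  The proof
  also yields the automatic boundedness of densely defined
  representations.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Fix a locally compact Hausdorff groupoid~$G$, a Haar system~$\alpha$
on it, and a Fell bundle~$\A$ over~$G$.  Buss, Holkar and Meyer prove
in~\cite{BHM2} that the nondegenerate representations of the full
section $\Cst$-algebra $\Cst(G,\A)$ on a Hilbert module correspond
naturally to certain pairs $(\varphi,U)$.  Here~$\varphi$ represents
the algebra of sections over the unit space, and~$U$ is a unitary that
satisfies a cocycle identity over the space of composable pairs.
Their earlier article~\cite{BHM1} treats the trivial line bundle.  We
give a simpler, self-contained proof of this theorem.  As
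in~\cite{BHM2}, the bundle is only upper semicontinuous, it may be
unsaturated, and there are no countability assumptions.

The theorem is a Hilbert module counterpart of the disintegration
theorem of Renault~\cite{Renault}.  Muhly and Williams~\cite{MW}
extend Renault's result to separable, saturated Fell bundles.
Neshveyev~\cite{Neshveyev} gives a short account of it for twisted
\'etale groupoids.  These works use measure theory and concern Hilbert
spaces.  For the theorem considered here, we know of no earlier proof
besides that in~\cite{BHM2}.

That proof has to deal with the cocycle identity twice.  To integrate
a representation, it derives the \Star{}homomorphism property from the
identity by a limit over a quasi-central approximate unit.  To
disintegrate, it first builds the regular representation, checks the
identity for it on composable triples, and transfers the result to the
given module.  A further computation then compares the two
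constructions.  We replace these steps by a single equivalence.  The
regular representation, quasi-central approximate units, tensor
products of fields and composites of topological correspondences are
then no longer needed.

Sections \ref{sec:fields} and~\ref{sec:Fell} contain the notation and
two standard lemmas, on density and on factorisation of sections.
Section~\ref{sec:reps} defines representations and states the theorem.

Section~\ref{sec:integrate} attaches a linear map~$L$ on $\Contc(G,\A)$
to a pair $(\varphi,U)$, without assuming the cocycle identity.  Its
values are the matrix coefficients of~$U$.  The main step is
Proposition~\ref{pro:criterion}, which says that the cocycle identity
is \emph{equivalent} to $L(f_1)^*L(f_2)=L(f_1^**f_2)$.  The reason is
that the identity prescribes how~$U$ conjugates integral operators.
It may therefore be tested on kernels of rank one, where it becomes
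this equation.

In Section~\ref{sec:disintegrate}, it only remains to find a unitary
with given matrix coefficients.  A section of~$\A$ over composable
pairs $(g,h)$ may be expanded in the variables $g,h$ or in the
variables $g,gh$, and~$U$ passes from one expansion to the other.
Three integrals show that~$U$ exists and has the right coefficients.
The cocycle identity then holds by the criterion.

Several ingredients come from \cites{BHM1,BHM2}, and we reprove them:
the definition of~$L$ and its norm estimate, the formula for the
coefficients of $d_0^*(U)$, the construction of~$\varphi$, and the
inner product that controls the two expansions.  What we add is the
criterion, its proof by kernels, and the resulting shortcut through
disintegration.  The criterion is modelled on the familiar passage
between corepresentations of a quantum group and the homomorphisms
given by their slices (see \cites{Baaj-Skandalis,Kustermans}).  The
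uniqueness statement is the usual Yoneda argument, as for Meyer's
$\Cst$-hulls~\cite{Meyer}.  We do not revisit the applications of the
theorem in~\cite{BHM2}.

\section{Sections of upper semicontinuous fields}
\label{sec:fields}

All base spaces are locally compact and Hausdorff.  A \emph{field}
$\B$ over~$X$ is an upper semicontinuous field of Banach spaces (see
\cite{MW}*{Appendix~A}).  We use three standard facts: the fibres carry
their norm topology, every element of~$\B$ is a value of a section in
$\Contc(X,\B)$, and $\Cont_0(X,\B)$ is complete.  Given closed
subspaces $\E_t\subseteq\B_t$ for $t\in X$, we write $\Contc(X,\E)$ and
$\Cont_0(X,\E)$ for the spaces of those sections that take values in
them.

\emph{Convergence} in $\Contc(X,\E)$ means uniform convergence with
supports in a fixed compact set.  A linear map on $\Contc(X,\E)$ is
\emph{continuous} if it preserves limits of sequences; this is
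continuity for the inductive limit topology.  A subset of
$\Contc(X,\E)$ or of a Banach space is \emph{total} if every element
is the limit of a sequence in its linear span.

\begin{lemma}
  \label{lem:density}
  Let $R\subseteq\Contc(X)$ be a subspace that is dense in
  $\Cont_0(X)$ and contains, for each compact set, a function equal
  to~$1$ on it.  Let $\Gamma\subseteq\Contc(X,\E)$ be a subspace with
  $R\cdot\Gamma\subseteq\Gamma$ whose values at each $t\in X$ are dense
  in~$\E_t$.  Then~$\Gamma$ is total.
\end{lemma}

\begin{proof}
  The uniform closure~$\overline\Gamma$ is a $\Cont_0(X)$-module.  Let
  $f\in\Contc(X,\E)$ and $\varepsilon>0$.  By upper semicontinuity,
  $\supp f$ is covered by finitely many open sets, on each of which
  some $f_i\in\Gamma$ is $\varepsilon$-close to~$f$.  Choose
  $\psi_i\ge0$ in $\Contc(X)$ supported in these sets, with
  $\sum\psi_i\le1$ everywhere and $\sum\psi_i=1$ on $\supp f$.  Then
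  $\sum\psi_if_i\in\overline\Gamma$ is $\varepsilon$-close to~$f$.
  So~$f$ is a uniform limit of a sequence in~$\Gamma$.  Multiply this
  sequence by an element of~$R$ that is~$1$ on $\supp f$.
\end{proof}

Let~$\lambda$ be a continuous family of measures along the fibres of
$\pi\colon X\to Y$, and let~$\B$ be a field over~$Y$.  For
$x\in\Contc(X,\pi^*\B)$, put
$\lambda(x)(t)\defeq\int x\diff\lambda_t\in\B_t$.  If~$x$ is supported
in a compact set~$K$, then
\begin{equation}
  \label{eq:estimate}
  \norm{\lambda(x)}_\infty\le C_K\norm{x}_\infty,\qquad
  C_K\defeq\sup_{t\in Y}\lambda_t(K)<\infty.
\end{equation}
The section $\lambda(x)$ is continuous if $x=\psi\cdot(f\circ\pi)$ with
$\psi\in\Contc(X)$ and $f\in\Contc(Y,\B)$.  Such~$x$ are total by
Lemma~\ref{lem:density}.  Hence~$\lambda$ is a continuous map
$\Contc(X,\pi^*\B)\to\Contc(Y,\B)$.

\section{Fell bundles and their section algebras}
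\label{sec:Fell}

We regard the unit space~$G^0$ as a subset of~$G$.  The Haar
system~$\alpha$ lives on the fibres of the range map~$r$.  Its
image~$\tilde\alpha$ under inversion lives on the fibres of the source
map~$s$.  On the space~$G^2$ of composable pairs, we have the maps
\[
  d_0(g,h)=h,\qquad d_1(g,h)=gh,\qquad d_2(g,h)=g.
\]
They carry the continuous families of measures
\begin{gather*}
  \lambda_0(x)(h)=\int x(g,h)\diff\tilde\alpha_{r(h)}(g),\qquad
  \lambda_1(x)(k)=\int x(g,g^{-1}k)\diff\alpha^{r(k)}(g),\\
  \lambda_2(x)(g)=\int x(g,h)\diff\alpha^{s(g)}(h).
\end{gather*}
Throughout, $(j,m,n)$ is one of the triples $(0,2,1)$, $(1,2,0)$,
$(2,1,0)$.  Maps $v_0,v_1,v_2\colon G^2\to G^0$ and families of
measures $\mu_0,\mu_1,\mu_2$ along them are defined by
\begin{equation}
  \label{eq:mu}
  v_m=s\circ d_j,\quad \mu_m=\tilde\alpha\circ\lambda_j,\qquad
  v_n=r\circ d_j,\quad \mu_n=\alpha\circ\lambda_j.
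\end{equation}
This describes each~$\mu_i$ twice.  The two descriptions agree by
Fubini's Theorem and the invariance of~$\alpha$.

\begin{definition}
  A \emph{Fell bundle} is a field~$\A$ over~$G$ with a continuous,
  associative, bilinear product $\A_g\times\A_h\to\A_{gh}$ and a
  continuous, conjugate-linear involution $\A_g\to\A_{g^{-1}}$.  These
  must satisfy $(ab)^*=b^*a^*$, $\norm{ab}\le\norm a\norm b$ and
  $\norm{a^*a}=\norm a^2$, and $a^*a$ must be positive in the
  $\Cst$-algebra $\A_{s(g)}$ for $a\in\A_g$.
\end{definition}

Products of subspaces of fibres are closed linear spans.  Thus
$\J_g\defeq\A_g\A_g^*$ is an ideal in~$\A_{r(g)}$.  We need the
$\Cst$-algebras $A\defeq\Cont_0(G^0,\A)$ and $J\defeq\Cont_0(G,\J)$.
Juxtaposition of sections denotes the pointwise product, and
$f^\dagger(t)\defeq f(t)^*$ is the pointwise adjoint.  We write
$d_j^*f$ for $f\circ d_j$.  \emph{The letters $f,u$ stand for elements
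of $\Contc(G,\A)$ and $b,c$ for elements of $\Contc(G,\J)$, also when
they carry primes or indices, unless we say otherwise.}  Define
compactly supported sections over~$G^2$ by
\[
  (f\boxtimes u)(g,h)\defeq f(g)u(h),\qquad
  (b\diamond u)(g,h)\defeq b(g)u(gh),
\]
and define $b\diamond c$ in the same way as $b\diamond u$.

The space $\Contc(G,\A)$ is a \Star{}algebra with
$f*u\defeq\lambda_1(f\boxtimes u)$ and $f^*(g)\defeq f(g^{-1})^*$.
Substituting $g^{-1}$ for~$g$ gives
\begin{equation}
  \label{eq:conv}
  (u^**u')(h)=\int u(g)^*u'(gh)\diff\tilde\alpha_{r(h)}(g).
\end{equation}
The unitisation of~$A$ acts on $\Contc(G,\A)$ by
$(a\cdot f)(g)\defeq a(r(g))f(g)$.  The \emph{$I$-norm}
$\norm f_I$ is the supremum of the numbers
$\int\norm{f(g)}\diff\alpha^z(g)$ and
$\int\norm{f(g)}\diff\tilde\alpha_z(g)$ for $z\in G^0$.  The \emph{full
section $\Cst$-algebra} $\Cst(G,\A)$ is the Hausdorff completion of
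$\Contc(G,\A)$ in the largest $\Cst$-seminorm below the $I$-norm.  So
its representations are just the \Star{}representations of
$\Contc(G,\A)$ that are contractive for the $I$-norm.

\begin{lemma}[compare \cite{BHM2}*{Section~5}]
  \label{lem:factor}
  Let $\gamma\colon X\to G$ be continuous, $x\in\Contc(X,\gamma^*\A)$,
  and $y\defeq(xx^\dagger)^{1/4}$.  Then $x=y^\dagger y'$ for some
  $y'\in\Contc(X,\gamma^*\A)$ with
  \[
    \norm{y(t)}=\norm{y'(t)}=\norm{x(t)}^{1/2}\qquad\text{for all }t\in X.
  \]
  Moreover, $y'(t)$ lies in the closed span of the elements
  $(x(t)x(t)^*)^ix(t)$, $i\ge0$.
\end{lemma}

\begin{proof}
  We use the functional calculus of $xx^\dagger$ in the unitisation of
  $\Cont_0(X,(r\gamma)^*\A)$.  For a real continuous
  function~$\theta$, the $\Cst$-identity shows that the norm of
  $\theta(xx^\dagger)x$ at~$t$ is the maximum of
  $\tau^{1/2}\abs{\theta(\tau)}$ over the spectrum of $x(t)x(t)^*$.
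  Let $\theta_i(\tau)\defeq(\tau+1/i)^{-1/4}$.  Then
  $\tau^{1/2}\theta_i(\tau)\to\tau^{1/4}$ uniformly on bounded subsets
  of $[0,\infty)$.  So $\theta_i(xx^\dagger)x$ converges to a
  section~$y'$ with the stated norm and values.  Since also
  $\tau^{1/2}(\tau^{1/4}\theta_i(\tau)-1)\to0$ uniformly on bounded
  sets, we get $yy'=x$.
\end{proof}

In particular, every~$f$ has the form $b^\dagger f'$, and
$\J_g\A_g=\A_g$.

\section{Representations on Hilbert modules}
\label{sec:reps}

We recall the definition from \cite{BHM2}*{Section~4}, viewing all
fields as families of subspaces of fibres of~$\A$.  For $(g,h)\in G^2$,
the inclusions
$\A_g\A_h=\J_g\A_g\A_h\subseteq\J_g\A_{gh}\subseteq\A_g\A_h$ are
equalities.  Together with the fact that closed ideals commute, this
gives the equalities in the following definition of three fields
over~$G^2$ by their fibres at $(g,h)$:
\begin{align*}
  \E_0&\defeq\A_g\A_h\A_h^*\A_g^*=\J_g\J_{gh},\\
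  \E_1&\defeq\E_0\A_g=\A_g\J_h,\\
  \E_2&\defeq\E_0\A_{gh}=\A_g\A_h=\J_g\A_{gh}.
\end{align*}
For each of the three triples $(j,m,n)$, we read off the fibrewise
relations
\begin{equation}
  \label{eq:fibres}
  \E_n\cdot d_j^*\A=\E_m,\qquad \E_n\cdot d_j^*\J=\E_n,\qquad
  \E_n^*\E_n\subseteq d_j^*\J.
\end{equation}

\begin{lemma}
  \label{lem:total}
  Each of the following families of sections is total:
  \begin{enumerate}
  \item \label{en:total1} $c\diamond c'$ in $\Contc(G^2,\E_0)$;
  \item \label{en:total2} $f\boxtimes u$ in $\Contc(G^2,\E_2)$, and
    $b\diamond u$ in $\Contc(G^2,\E_2)$;
  \item \label{en:total3} $y\,d_j^*f$ in $\Contc(G^2,\E_m)$, and
    $y\,d_j^*b$ in $\Contc(G^2,\E_n)$, where
    $y\in\Contc(G^2,\E_n)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The fibres of $\J$ and~$\E_i$ are spanned by products, so their
  sections have dense values.  Hence each family is total in every
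  fibre, by the formulas above.  Apply Lemma~\ref{lem:density} to its
  span.  For~\ref{en:total3}, take $R=\Contc(G^2)$.  Otherwise,
  let~$R$ be spanned by the functions $\psi(g)\psi'(h)$ or by the
  functions $\psi(g)\psi'(gh)$, with $\psi,\psi'\in\Contc(G)$.  Both
  spans are dense in $\Cont_0(G^2)$ by the Stone--Weierstrass Theorem.
\end{proof}

We write $\Lt^2(X,\E,\pi,\lambda)$ for the completion of
$\Contc(X,\E)$ with respect to the inner product
$\braket{x}{x'}\defeq\lambda(x^\dagger x')$.  We need the Hilbert
$A$-modules
\[
  E_s\defeq\Lt^2(G,\A,s,\tilde\alpha),\qquad
  E_r\defeq\Lt^2(G,\J,r,\alpha),\qquad
  E_i\defeq\Lt^2(G^2,\E_i,v_i,\mu_i),
\]
and the Hilbert $J$-modules $Y_j\defeq\Lt^2(G^2,\E_n,d_j,\lambda_j)$.
The algebra~$J$ acts on $E_s$ and~$E_r$ by pointwise multiplication.
The maps $y\otimes f\mapsto y\,d_j^*f$ and
$y\otimes b\mapsto y\,d_j^*b$ are isometric by~\eqref{eq:mu} and have
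dense range by Lemma~\ref{lem:total}.  So they give unitaries
\begin{equation}
  \label{eq:canonical}
  Y_j\otimes_JE_s\cong E_m,\qquad Y_j\otimes_JE_r\cong E_n.
\end{equation}

Let~$\F$ be a Hilbert module over a $\Cst$-algebra~$D$, and let
$\varphi\colon A\to\Bound(\F)$ be a nondegenerate \Star{}homomorphism.
Put $\Hm_i\defeq E_i\otimes_\varphi\F$ for $i\in\{s,r,0,1,2\}$.  The
action of $c\in J$ on $\Hm_s$ and~$\Hm_r$ is denoted by~$M_c$.

\begin{definition}
  \label{def:rep}
  A \emph{pair} $(\varphi,U)$ on~$\F$ consists of such a~$\varphi$ and
  a unitary $U\colon\Hm_s\to\Hm_r$ with $UM_c=M_cU$ for all $c\in J$.
  Through~\eqref{eq:canonical}, the operator $\Id_{Y_j}\otimes U$
  becomes a unitary $U_j=d_j^*(U)\colon\Hm_m\to\Hm_n$.  The pair is a
  \emph{representation of $(G,\A,\alpha)$} if it satisfies the
  \emph{cocycle identity} $U_2U_0=U_1$.
\end{definition}

Let $V\colon\F\to\F'$ be an isometry of Hilbert $D$-modules, not
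necessarily adjointable.  It \emph{intertwines} $(\varphi,U)$ and
$(\varphi',U')$ if $V\varphi(a)=\varphi'(a)V$ for all $a\in A$ and
$(\Id\otimes V)U=U'(\Id\otimes V)$.  The first condition ensures that
the isometries $\Id\otimes V$ exist.

\begin{theorem}[Buss--Holkar--Meyer \cite{BHM2}]
  \label{the:main}
  For every $\Cst$-algebra~$D$ and every Hilbert $D$-module~$\F$, the
  representations of $(G,\A,\alpha)$ on~$\F$ correspond bijectively to
  the nondegenerate representations of $\Cst(G,\A)$ on~$\F$.  These
  bijections have the following properties:
  \begin{enumerate}
  \item \label{en:main1} an isometry intertwines two representations
    of $(G,\A,\alpha)$ exactly when it intertwines the corresponding
    representations of $\Cst(G,\A)$;
  \item \label{en:main2} if $(\varphi,U)$ corresponds to~$L$ and
    $\mathcal K$ is a $\Cst$-correspondence from~$D$ to~$D'$, then
    $(\varphi\otimes\Id,U\otimes\Id)$ is a representation on
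    $\F\otimes_D\mathcal K$, and it corresponds to $L\otimes\Id$.
  \end{enumerate}
  Any $\Cst$-algebra with such a family of bijections is canonically
  isomorphic to $\Cst(G,\A)$.
\end{theorem}

The proof occupies the remaining two sections.

\section{Integration and the cocycle identity}
\label{sec:integrate}

Fix a pair $(\varphi,U)$ on~$\F$.  We do not assume the cocycle
identity.  Each $x\in E_i$ gives an adjointable operator
$T_x\colon\F\to\Hm_i$, $\xi\mapsto x\otimes\xi$, with
$T_x^*T_{x'}=\varphi(\braket{x}{x'})$ (see \cite{Lance}*{Chapter~4}).
By~\eqref{eq:estimate}, $T_x$ depends continuously on a compactly
supported section~$x$.  A bounded operator~$Q$ between two of the
modules~$\Hm_i$ is determined by its \emph{coefficients}
$T_x^*QT_{x'}$, where $x$ and~$x'$ run through total sets.

\begin{lemma}[compare \cite{BHM2}*{Section~5}]
  \label{lem:L}
  There is a unique linear map $L\colon\Contc(G,\A)\to\Bound(\F)$ with
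  \begin{equation}
    \label{eq:L}
    L(b^\dagger f)=T_b^*UT_f\qquad\text{for all }b,f.
  \end{equation}
  It satisfies $\norm{L(f)}\le\norm f_I$ and
  $L(a\cdot f)=\varphi(a)L(f)$ for $a\in A$, and the vectors $L(f)\xi$
  are total in~$\F$.  The map~$L$ determines $(\varphi,U)$.
\end{lemma}

\begin{proof}
  Let $(e_i)$ be an approximate unit for~$J$ in $\Contc(G,\J)$.  Then
  $M_bT_{e_i}=T_{be_i}\to T_b$ in norm.  So
  \[
    T_b^*UT_f=\lim T_{e_i}^*M_b^*UT_f=\lim T_{e_i}^*UT_{b^\dagger f}.
  \]
  Every section is a product $b^\dagger f$.  Hence
  $L(f)\defeq\lim T_{e_i}^*UT_f$ exists and is the unique solution
  of~\eqref{eq:L}.  If $f=b^\dagger f'$ as in Lemma~\ref{lem:factor},
  then $\norm{L(f)}\le\norm b_{E_r}\norm{f'}_{E_s}\le\norm f_I$.  Since
  $a\cdot f=(ba^*)^\dagger f'$ and $T_{ba^*}=T_b\varphi(a)^*$ for the
  right $A$-module structure of~$E_r$, we get
  $L(a\cdot f)=\varphi(a)L(f)$.

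  As~$U$ is surjective, the closed span of the vectors $L(f)\xi$
  contains all $T_b^*(c\otimes\xi)=\varphi(\braket bc)\xi$.  So it is
  enough to see that the elements $\braket bc$ are total in~$A$.  They
  span a $\Contc(G^0)$-module.  Let $z\in G^0$.  The measure~$\alpha^z$
  has full support, so there are $\psi\in\Contc(G)$ with
  $\int\abs\psi^2\diff\alpha^z=1$ and support arbitrarily close
  to~$z$.  For these, $\braket{\psi b}{\psi b}(z)$ approximates
  $b(z)^*b(z)$.  Such elements are total in $\J_z=\A_z$, and
  Lemma~\ref{lem:density} applies.

  Finally, $L$ determines~$\varphi$ through
  $\varphi(a)L(f)\xi=L(a\cdot f)\xi$, and then~$U$
  through~\eqref{eq:L}.
\end{proof}

We call~$L$ the \emph{integrated form} of the pair.

\begin{proposition}
  \label{pro:criterion}
  The following are equivalent:
  \begin{enumerate}
  \item \label{en:crit1} $U_2U_0=U_1$;
  \item \label{en:crit2} $L(u_1)^*L(u_2)=L(u_1^**u_2)$ for all
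    $u_1,u_2\in\Contc(G,\A)$;
  \item \label{en:crit3} $L$ is a \Star{}homomorphism.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For $y\in\Contc(G^2,\E_n)\subseteq Y_j$, tensoring with~$y$ and
  applying~\eqref{eq:canonical} gives adjointable operators
  $\Hm_s\to\Hm_m$ and $\Hm_r\to\Hm_n$.  We call both $S_{j,y}$.  By
  construction,
  \begin{gather*}
    S_{j,y}T_f=T_{y\,d_j^*f},\qquad S_{j,y}T_b=T_{y\,d_j^*b},\\
    S_{j,y}^*S_{j,y'}=M_{\lambda_j(y^\dagger y')},\qquad
    U_jS_{j,y}=S_{j,y}U.
  \end{gather*}
  Condition~\ref{en:crit1} says that $U_0=U_2^*U_1$.  We compare the
  coefficients of both sides.

  \emph{The left side.}  For $x_1\in\Contc(G^2,\E_1)$ and
  $x_2\in\Contc(G^2,\E_2)$, we claim that
  \begin{equation}
    \label{eq:U0}
    T_{x_1}^*U_0T_{x_2}=L\bigl(\lambda_0(x_1^\dagger x_2)\bigr).
  \end{equation}
  If $x_1=y\,d_0^*b$ and $x_2=y'\,d_0^*f$, then both sides are
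  $T_b^*M_{\lambda_0(y^\dagger y')}UT_f$.  Both sides are continuous
  and sesquilinear, so Lemma~\ref{lem:total}.\ref{en:total3} proves the
  claim.

  \emph{The right side.}  By Lemma~\ref{lem:factor}, any
  $w\in\Contc(G^2,\E_0)$ is a product $y^\dagger y'$ with
  $y,y'\in\Contc(G^2,\E_0)$.  Put
  $\kappa(w)\defeq S_{2,y}^*S_{1,y'}\in\Bound(\Hm_r)$.  This is the
  integral operator with kernel~$w$.  Indeed,
  $T_b^*\kappa(w)T_{b'}=T_{y\,d_2^*b}^*T_{y'\,d_1^*b'}$ is the image
  under~$\varphi$ of the section
  \[
    z\mapsto\iint b(g)^*\,w(g,g^{-1}k)\,b'(k)\diff\alpha^z(g)\diff\alpha^z(k).
  \]
  This formula shows that $\kappa(w)$ is independent of the
  factorisation, that it is linear in~$w$, and that
  \begin{equation}
    \label{eq:rank-one}
    \kappa(c_1\diamond c_2^\dagger)=T_{c_1}T_{c_2}^*.
  \end{equation}
  The map~$\kappa$ is continuous by~\eqref{eq:estimate}, because
  $y$ and~$y'$ may be chosen with the same support as~$w$ and with
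  supremum norm $\norm w_\infty^{1/2}$.

  \emph{The comparison.}  Take $x_1=y\,d_2^*f_1$ and
  $x_2=y'\,d_1^*f_2$ with arbitrary $y,y'\in\Contc(G^2,\E_0)$, and put
  $w=y^\dagger y'$.  These $x_1$ and~$x_2$ form total sets.  We have
  $U_2T_{x_1}=S_{2,y}UT_{f_1}$ and $U_1T_{x_2}=S_{1,y'}UT_{f_2}$.  In
  view of~\eqref{eq:U0}, condition~\ref{en:crit1} is therefore
  equivalent to
  \begin{equation}
    \label{eq:kernel}
    T_{f_1}^*U^*\kappa(w)UT_{f_2}
    =L\bigl(\lambda_0(d_2^*f_1^\dagger\cdot w\cdot d_1^*f_2)\bigr)
  \end{equation}
  for all $f_1,f_2$ and all $w\in\Contc(G^2,\E_0)$.  Both sides are
  linear and continuous in~$w$.  By
  Lemma~\ref{lem:total}.\ref{en:total1}, it is equivalent to
  require~\eqref{eq:kernel} only for $w=c_1\diamond c_2^\dagger$.  For
  such~$w$, put $u_i\defeq c_i^\dagger f_i$.  The left side is
  $L(u_1)^*L(u_2)$ by \eqref{eq:rank-one} and~\eqref{eq:L}.  The right
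  side is $L(u_1^**u_2)$ by~\eqref{eq:conv}.  All
  $u_1,u_2\in\Contc(G,\A)$ arise in this way.  So \ref{en:crit1}
  and~\ref{en:crit2} are equivalent.

  Clearly, \ref{en:crit3} implies~\ref{en:crit2}.  Conversely,
  \ref{en:crit2} gives
  \[
    L(u)^*L(f)^*L(u')=L(u^**f^**u')=L(f*u)^*L(u').
  \]
  The vectors $L(u')\xi$ are total, so $L(f)L(u)=L(f*u)$.  Then
  $L(f)^*L(u)=L(f^**u)=L(f^*)L(u)$, and hence $L(f)^*=L(f^*)$.
\end{proof}

\section{Disintegration}
\label{sec:disintegrate}

The following argument needs no boundedness.  So we give it for the
densely defined representations of \cite{BHM2}*{Section~6}.

\begin{definition}
  \label{def:prerep}
  A \emph{pre-representation} on~$\F$ is given by a linear map
  $\iota\colon\F_0\to\F$ with dense image and a bilinear map
  $\Contc(G,\A)\times\F_0\to\F$, $(f,\xi)\mapsto L(f)\xi$, such that
  \begin{enumerate}
  \item \label{en:pre1} $f\mapsto\braket{\iota\xi}{L(f)\eta}$ is
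    continuous for all $\xi,\eta\in\F_0$;
  \item \label{en:pre2}
    $\braket{L(u)\xi}{L(u')\eta}=\braket{\iota\xi}{L(u^**u')\eta}$ for
    all $u,u',\xi,\eta$;
  \item \label{en:pre3} the vectors $L(u)\xi$ are total in~$\F$.
  \end{enumerate}
\end{definition}

\begin{proposition}
  \label{pro:disintegrate}
  For any pre-representation~$L$, there is a representation
  $(\varphi,U)$ of $(G,\A,\alpha)$ whose integrated form~$L'$ satisfies
  $L'(f)\iota\xi=L(f)\xi$ for all $f$ and~$\xi$.  In particular,
  $\norm{L(f)\xi}\le\norm f_I\norm{\iota\xi}$.
\end{proposition}

\begin{proof}
  \emph{The homomorphism~$\varphi$.}  For a finite sum
  $\zeta=\sum L(u_i)\xi_i$ and~$a$ in the unitisation of~$A$, let
  $\zeta_a\defeq\sum L(a\cdot u_i)\xi_i$.  Equation~\eqref{eq:conv} and
  condition~\ref{en:pre2} give
  $\braket{\zeta_a}{\zeta'_{a'}}=\braket{\zeta}{\zeta'_{a^*a'}}$ for two
  such sums.  With $a'\defeq(\norm a^2-a^*a)^{1/2}$, it follows that
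  \[
    \braket{\zeta_a}{\zeta_a}+\braket{\zeta_{a'}}{\zeta_{a'}}
    =\norm a^2\braket\zeta\zeta.
  \]
  So $\zeta\mapsto\zeta_a$ is well defined and extends to an operator
  $\varphi(a)$ with adjoint $\varphi(a^*)$.  This defines a
  \Star{}homomorphism on~$A$.  The sections $a\cdot u$ with $a\in A$
  are total by Lemma~\ref{lem:density}, and $u\mapsto L(u)\xi$ is
  continuous by \ref{en:pre1} and~\ref{en:pre2}.  So~$\varphi$ is
  nondegenerate by~\ref{en:pre3}.

  \emph{Three integrals.}  For $p,q\in\Contc(G^2,\E_2)$ and $l\in G$,
  define $[p,q](l)\in\A_l$ by
  \begin{align*}
    [p,q](l)
    &\defeq\iint p(g,h)^*q(g,hl)
      \diff\tilde\alpha_{r(h)}(g)\diff\tilde\alpha_{r(l)}(h)\\
    &=\iint p(g,g^{-1}k)^*q(g,g^{-1}kl)
      \diff\alpha^{r(k)}(g)\diff\tilde\alpha_{r(l)}(k).
  \end{align*}
  These are the two descriptions of~$\mu_2$ in~\eqref{eq:mu}.  Using
  \eqref{eq:conv}, the first one gives~\eqref{eq:ss} and the second one
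  gives \eqref{eq:rr} and~\eqref{eq:rs}:
  \begin{align}
    \label{eq:ss}
    [f\boxtimes u,f'\boxtimes u']&=u^**(\braket f{f'}_{E_s}\cdot u'),\\
    \label{eq:rr}
    [b\diamond u,b'\diamond u']&=u^**(\braket b{b'}_{E_r}\cdot u'),\\
    \label{eq:rs}
    [b\diamond u,f\boxtimes u']&=u^**(b^\dagger f)*u'.
  \end{align}
  If $p,q$ are supported in a compact set~$K$, then $[p,q]$ vanishes
  outside $d_0(K)^{-1}d_0(K)$, and
  $\norm{[p,q]}_\infty\le C_K\norm p_\infty\norm q_\infty$ with the
  constant for~$\mu_2$ from~\eqref{eq:estimate}.  By \eqref{eq:ss} and
  Lemma~\ref{lem:total}.\ref{en:total2}, it follows that $[p,q]$
  always belongs to $\Contc(G,\A)$.  The same estimate shows that it is
  jointly continuous in $p$ and~$q$.

  \emph{The unitary~$U$.}  For $\xi\in\F_0$, put
  \[
    \Theta_s(f\boxtimes u,\xi)\defeq f\otimes L(u)\xi\in\Hm_s,\qquad
    \Theta_r(b\diamond u,\xi)\defeq b\otimes L(u)\xi\in\Hm_r.
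  \]
  Let $i\in\{s,r\}$.  For sections $p,q$ of the form that defines
  $\Theta_i$, condition~\ref{en:pre2} and \eqref{eq:ss}
  or~\eqref{eq:rr} give
  \begin{equation}
    \label{eq:Gram}
    \braket{\Theta_i(p,\xi)}{\Theta_i(q,\eta)}
    =\braket{\iota\xi}{L([p,q])\eta}.
  \end{equation}
  Hence $\Theta_i(\cdot,\xi)$ is a well-defined linear map on the span
  of these sections.  It is continuous by~\ref{en:pre1}.  By
  Lemma~\ref{lem:total}.\ref{en:total2}, it extends to all of
  $\Contc(G^2,\E_2)$, and~\eqref{eq:Gram} persists.  The values
  of~$\Theta_i$ are total in~$\Hm_i$ by~\ref{en:pre3}.  The right side
  of~\eqref{eq:Gram} does not depend on~$i$.  So there is a unitary
  $U\colon\Hm_s\to\Hm_r$ with $U\Theta_s(p,\xi)=\Theta_r(p,\xi)$.

  \emph{Its coefficients.}  By \eqref{eq:Gram} and~\eqref{eq:rs},
  \begin{align*}
    \braket{b\otimes L(u)\xi}{U(f\otimes L(u')\eta)}
    &=\braket{\Theta_r(b\diamond u,\xi)}{\Theta_r(f\boxtimes u',\eta)}\\
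    &=\braket{L(u)\xi}{L((b^\dagger f)*u')\eta}.
  \end{align*}
  That is,
  \begin{equation}
    \label{eq:coeff}
    T_b^*UT_f\,L(u')\eta=L((b^\dagger f)*u')\eta.
  \end{equation}
  So $T_b^*UT_f$ depends only on $b^\dagger f$.  For $c\in J$, this
  gives $T_b^*UT_{cf}=T_{c^\dagger b}^*UT_f$, which means
  $UM_c=M_cU$.  Thus $(\varphi,U)$ is a pair.  By~\eqref{eq:coeff}, its
  integrated form satisfies $L'(f)L(u)\eta=L(f*u)\eta$.  Hence~$L'$ is
  multiplicative, and it preserves the involution by~\ref{en:pre2}.
  Proposition~\ref{pro:criterion} now shows that $(\varphi,U)$ is a
  representation.  Finally,
  \[
    \braket{L'(f)\iota\xi}{L(u)\eta}
    =\braket{\iota\xi}{L(f^**u)\eta}
    =\braket{L(f)\xi}{L(u)\eta},
  \]
  so that $L'(f)\iota\xi=L(f)\xi$.  The norm estimate comes from
  Lemma~\ref{lem:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
  By Lemma~\ref{lem:L} and Proposition~\ref{pro:criterion}, the
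  integrated form defines an injective map from representations of
  $(G,\A,\alpha)$ to nondegenerate representations of $\Cst(G,\A)$.
  Any of the latter is a pre-representation with $\F_0=\F$.  So the map
  is surjective by Proposition~\ref{pro:disintegrate}.

  For~\ref{en:main1}, let $(\varphi,U)$ and $(\varphi',U')$ have
  integrated forms $L$ and~$L'$.  If~$V$ intertwines $L$ and~$L'$, then
  \[
    V\varphi(a)L(f)=L'(a\cdot f)V=\varphi'(a)VL(f).
  \]
  So in both directions we may assume $V\varphi(a)=\varphi'(a)V$ for
  all $a\in A$.  Then $(\Id\otimes V)T_x=T_xV$ and
  $T_x^*(\Id\otimes V)=VT_x^*$, as one checks on elementary tensors.
  Hence
  \[
    T_b^*\bigl((\Id\otimes V)U-U'(\Id\otimes V)\bigr)T_f
    =VL(b^\dagger f)-L'(b^\dagger f)V.
  \]
  This vanishes for all $b,f$ exactly when either intertwining
  condition holds.

  For~\ref{en:main2}, identify
  $E_i\otimes_A(\F\otimes_D\mathcal K)$ with
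  $\Hm_i\otimes_D\mathcal K$.  The operators~$T_x$ for
  $\F\otimes_D\mathcal K$ then become $T_x\otimes\Id$.  So the pair
  $(\varphi\otimes\Id,U\otimes\Id)$ has the integrated form
  $L\otimes\Id$.  It is a representation by
  Proposition~\ref{pro:criterion}.

  For uniqueness, put $B\defeq\Cst(G,\A)$ and let~$B'$ be another
  $\Cst$-algebra with such bijections.  Composition gives
  bijections~$\Phi$ from nondegenerate representations of~$B$ to those
  of~$B'$, compatible with intertwiners and tensor products.  Let
  \[
    \sigma'\defeq\Phi(\Id_B)\colon B'\to\Mult(B),\qquad
    \sigma\defeq\Phi^{-1}(\Id_{B'})\colon B\to\Mult(B').
  \]
  If~$\varrho$ is a nondegenerate representation of~$B$ on~$\F$, then
  the canonical unitary $B\otimes_\varrho\F\cong\F$ intertwines
  $\Id_B\otimes\Id$ and~$\varrho$.  Hence
  $\Phi(\varrho)=\bar\varrho\circ\sigma'$, where the bar denotes the
  extension to multipliers.  Likewise,
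  $\Phi^{-1}(\varrho')=\bar\varrho'\circ\sigma$.  It follows that
  $\bar\sigma'\circ\sigma=\Id_B$ and $\bar\sigma\circ\sigma'=\Id_{B'}$.
  So~$\sigma$ is injective.  Since $\sigma$ and~$\sigma'$ are
  nondegenerate,
  \[
    \sigma(B)=\sigma\bigl(B\cdot\sigma'(B')\bigr)=\sigma(B)\cdot B'=B'.
  \]
  Thus~$\sigma$ is an isomorphism $B\cong B'$ that induces
  $\Phi^{-1}$.  It is the only one, because any such isomorphism equals
  $\Phi^{-1}(\Id_{B'})$.
\end{proof}

\end{document}
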